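\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{thm}

\title[Mukai bundles via morphisms to Grassmannians]
{Mukai bundles on prime Fano threefolds via extension of morphisms to Grassmannians}
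\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, valid in every characteristic, that a prime Fano threefold of genus $g=rs\geq 8$ with $r,s\geq 2$ carries exactly one Mukai bundle of type $(r,s)$. The bundle is obtained by extending a morphism to a Grassmannian from the generic member of an anticanonical pencil. We also recover the Brill--Noether generality of smooth linear sections.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mukai's description of Fano threefolds of large genus \cite{Muk89} rests on certain vector bundles, which map these threefolds to Grassmannians. In characteristic zero, the first complete construction of the bundles is due to Bayer--Kuznetsov--Macr\`i \cite{BKM24}. Tanaka \cite{Tan26} carried their result over to positive characteristic; see also \cite{KT26a} for genus $8$. The resulting projective models are established in \cite{BKM25} and \cite{KT26b}.

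\begin{dfn}
A smooth projective threefold $X$ over an algebraically closed field is a {\em prime Fano threefold} of {\em genus} $g$ if $-K_X$ is an ample generator of $\Pic X$ and $(-K_X)^3=2g-2$.
\end{dfn}

The purpose of this paper is to give a direct proof of the following result. For fields of positive characteristic it is the main theorem of \cite{Tan26}.

\begin{thm}[Theorem \ref{t exist}, Theorem \ref{t unique}]\label{intro main}
Let $X$ be a prime Fano threefold over an algebraically closed field $k$ of any characteristic. Suppose that its genus is $g=rs\geq 8$ for integers $r,s\geq 2$. Then, up to isomorphism, $X$ carries exactly one vector bundle $\cU_X$ with the following properties.
\begin{enumerate}
\item $\rank\cU_X=r$ and $c_1(\cU_X)=K_X$.
\item $H^i(X,\cU_X)=0$ for all $i$.
\item $\cU_X^\vee$ is globally generated.
\item $h^0(X,\cU_X^\vee)=r+s$, and $H^i(X,\cU_X^\vee)=0$ for $i>0$.
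\end{enumerate}
This bundle is $\mu_{-K_X}$-stable.
\end{thm}

A vector bundle satisfying (1)--(4) is called a {\em Mukai bundle of type $(r,s)$}. We also reprove the second theorem of \cite{Tan26}.

\begin{thm}[Corollary \ref{c BN}, Section \ref{s low}]\label{intro BN}
Let $X$ be a prime Fano threefold of genus $g$ with $H:=-K_X$ very ample.
\begin{enumerate}
\item Every smooth $S\in|H|$ is Brill--Noether general: $h^0(D)\,h^0(H|_S-D)\leq g$ for each divisor $D$ on $S$ with $D\not\sim 0$ and $D\not\sim H|_S$.
\item Every smooth curve $C=S_1\cap S_2$ with $S_1,S_2\in|H|$ smooth is Brill--Noether general: $h^0(A)\,h^1(A)\leq g$ for each line bundle $A$ on $C$.
\end{enumerate}
\end{thm}

Both \cite{BKM24} and \cite{Tan26} construct $\cU_X$ from a special divisor on a special, possibly nodal, hyperplane section. Finding this divisor is the main work of \cite{BKM24}. In \cite{Tan26}, that result is applied to a lift of $X$ to characteristic zero, and the divisor is specialised using the minimal model program in mixed characteristic.

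The proof below needs no special hyperplane section, Lefschetz pencil, lifting or minimal model program, and it does not assume the theorem in characteristic zero. Beyond textbook material, it uses only the three facts stated in Subsection \ref{ss facts}.

\subsection{Proof of Theorem \ref{intro main}}

Let $T$ be the generic member of a general pencil in $|-K_X|$. It is a K3 surface over $\kappa=k(\P^1)$ whose Picard group is generated by $\MO_T(1)$. Lazarsfeld's construction gives an exact sequence
\[
0\to U\to \MO_T^{\oplus(r+s)}\to Q\to 0
\]
with $U$ and $Q$ stable of ranks $r$ and $s$.

Mukai's original plan was to extend $U$ to the threefold by Fujita's theorem \cite{Fuj81}. As pointed out in \cite{BKM24}, this fails, because the obstruction spaces $H^2(T,U^\vee\otimes U(-j))$ for $j\geq1$ are nonzero. Our observation is that one should extend the morphism $T\to\Gr(r,r+s)$ instead. The obstruction spaces then become
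\[
H^1(T,U^\vee\otimes Q(-j))=\Ext^1(U,Q(-j)),\qquad j\geq 1,
\]
and all of them vanish. The reason is that Mukai's inequality prevents an extension of $U$ by $Q(-j)$ from having a stable factor of intermediate slope (Theorem \ref{t vanishing}).

The same vanishing theorem gives $H^1(U(j))=H^1(Q(j))=0$ for all $j$. It follows that the twisted sections of the formal extension of $Q$ form a maximal Cohen--Macaulay module over the anticanonical ring. This module yields the vector bundle together with its cohomology (Proposition \ref{p extension}).

\subsection{Proof of Theorem \ref{intro BN}}

Since $\kappa$ is not algebraically closed, a stable sheaf on $T$ need not be simple, and so Mukai's inequality requires an argument. The endomorphisms of such a sheaf form a division algebra, whose dimension divides the rank and the relevant Euler characteristics. For $g\geq 8$, a failure of the inequality would then force $-1$ to be a square modulo $g-1\in\{7,8,9,11\}$ (Proposition \ref{p Mukai ineq}). Brill--Noether generality follows as in \cite{Laz86}. The case $g\leq 7$ plays no role in Theorem \ref{intro main} and is postponed to Section \ref{s low}.

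\begin{rem}
We borrow the following ideas, and include proofs where we use them.
\begin{enumerate}
\item The use of the generic member $T$, Lemma \ref{l stable}, the comparison of subbundles in Theorem \ref{t unique}, and the last computation for $g=7$ come from \cite[Proposition 3.5, Lemma 2.5, Proposition 6.7, Proposition 3.1]{Tan26}. The inequality for stable sheaves and the uniqueness of rigid stable bundles on complex K3 surfaces are due to Mukai \cite{Muk87}.
\item The closest precedents for Lemma \ref{l divisible} and Theorem \ref{t vanishing} are \cite[Lemma 3.1, Proposition 3.2]{KT26b}; compare also \cite{BKM25}. There the first assertion of Lemma \ref{l divisible} is proved over perfect $C_1$-fields, and $H^1(U(1))=0$ is obtained by examining the stable factors of an extension. Our estimate is an elementary form of the wall-crossing argument that no spherical class lies above a given segment, as in \cite{Fey20}.
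\item Proposition \ref{p extension} follows Grothendieck's method of formal extension. It is a graded analogue of the lifting criterion for modules of Auslander--Ding--Solberg \cite{ADS93}.
\end{enumerate}
\end{rem}

\section{Preliminaries}

\subsection{Notation}\label{ss notation}

\begin{enumerate}
\item The field $k$ is algebraically closed. Varieties are geometrically integral, and a field in a subscript denotes base change.
\item Let $Z$ be a smooth projective variety over a field, with $\Pic Z=\Z H$ and $H$ ample. We write $E(j):=E\otimes\MO_Z(jH)$. A nonzero torsion-free sheaf $E$ with $c_1(E)=cH$ has slope $\mu(E):=c/\rank E$. {\em Stable} means torsion-free and $\mu$-stable, tested on subsheaves defined over the given field.
\item We use the following standard properties \cite[Chapter 1]{HL10}. Let $E$ and $E'$ be stable. If $\mu(E)>\mu(E')$, then $\Hom(E,E')=0$. If $\mu(E)=\mu(E')$, then a nonzero map $E\to E'$ is injective, and it is an isomorphism when both sheaves are vector bundles. In particular, $\End E$ is a finite-dimensional division algebra. Refining the Harder--Narasimhan filtration, every torsion-free sheaf has a filtration whose successive quotients are stable with non-increasing slopes.
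\end{enumerate}

\subsection{Fano threefolds and special divisors}\label{ss facts}

Let $X$ be a prime Fano threefold of genus $g$ over $k$, and set $H:=-K_X$. We quote three facts.
\begin{enumerate}
\item[(F1)] $g\leq 12$ and $g\neq 11$. Moreover, $H$ is very ample when $g\geq 4$ \cite[Theorem 1.1]{FanoI}, \cite[Theorem 1.1]{FanoII}.
\item[(F2)] $H^1(X,\MO_X(j))=H^2(X,\MO_X(j))=0$ for all $j\in\Z$. This is Kodaira vanishing \cite[Theorem 2.4, Corollary 4.5]{FanoI} combined with Serre duality.
\item[(F3)] If $r,s\geq1$, then every smooth projective curve of genus $rs$ over $k$ has a line bundle $A$ with $h^0(A)\geq r$ and $h^1(A)\geq s$. This is a case of the existence theorem of Kempf and Kleiman--Laksov \cite{KL72}, which holds in all characteristics.
\end{enumerate}
For (F1) and (F2) in characteristic zero, see \cite{IP99}. Serre duality also gives $H^3(X,\MO_X)=0$. As $H^1(X,\MO_X)=0$, the Picard scheme of $X$ consists of reduced $k$-points, so $\Pic X_K=\Z H$ for every field $K\supset k$.

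\subsection{Elementary transform}\label{ss transform}

Let $Z$ and $H$ be as in Subsection \ref{ss notation}(2).

\begin{lem}\label{l stable}
Let $E$ be a vector bundle on $Z$ with $c_1(E)=-H$ and $H^0(E)=0$. If $E$ is a subsheaf of a trivial bundle, then $E$ is stable.
\end{lem}

\begin{proof}
Otherwise there is a saturated, hence reflexive, subsheaf $F\subset E$ with $0<n:=\rank F<\rank E$ and $\mu(F)\geq-1/\rank E$. Writing $c_1(F)=cH$, we get $c>-1$, so $c\geq0$. Projection to $n$ suitable coordinates of the trivial bundle gives an injection $F\to\MO_Z^{\oplus n}$. Its determinant is a nonzero section of $\MO_Z(-c)$. Hence $c=0$ and the determinant vanishes nowhere. The injection is thus an isomorphism in codimension one, and so everywhere by reflexivity. This contradicts $H^0(E)=0$.
\end{proof}

Assume now that $H^1(\MO_Z)=0$. For a globally generated line bundle $L$ on a smooth member of $|H|$, define $F_L$ by
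\begin{equation}\label{e transform}
0\to F_L\to H^0(L)\otimes\MO_Z\to L\to 0.
\end{equation}
Since $L$ has projective dimension one on $Z$, the sheaf $F_L$ is a vector bundle. It has rank $h^0(L)$, and it satisfies $c_1(F_L)=-H$ and $H^0(F_L)=H^1(F_L)=0$. By Lemma \ref{l stable}, it is stable. The dual sequence is
\begin{equation}\label{e dual}
0\to H^0(L)^\vee\otimes\MO_Z\to F_L^\vee\to L^{-1}(1)\to 0.
\end{equation}
Hence $F_L^\vee$ is globally generated whenever $L^{-1}(1)$ is.

\section{Mukai's inequality and Brill--Noether generality}

\subsection{The generic member of a pencil}

\begin{nota}\label{n setting}
Let $X$ be a prime Fano threefold of genus $g$ with $H=-K_X$ very ample. Take smooth $S_1,S_2\in|H|$ such that $C:=S_1\cap S_2$ is a smooth curve; these exist by Bertini's theorem. By adjunction, $\omega_C\simeq\MO_C(1)$. Set $\kappa:=k(\P^1)$, and let $T\subset X_\kappa$ be the generic member of the pencil spanned by $S_1$ and $S_2$. Note that $C_\kappa\subset T$ is a member of $|\MO_T(1)|$.
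\end{nota}

We keep this notation for the rest of the paper.

\begin{lem}\label{l generic}
$T$ is a smooth K3 surface with a $\kappa$-rational point, and $\Pic T=\Z H$.
\end{lem}

\begin{proof}
Let $Y$ be the blowup of $X$ along $C$. Then $T$ is the generic fibre of $Y\to\P^1$, and it is smooth because the fibre $S_1$ is. Adjunction and (F2) give $\omega_T\simeq\MO_T$, $H^0(\MO_T)=\kappa$ and $H^1(\MO_T)=0$. Any $k$-point of $C$ gives a $\kappa$-point of $T$.

As $Y$ is smooth, taking closures of divisors shows that $\Pic Y\to\Pic T$ is surjective. The group $\Pic Y$ is generated by $H$ and the exceptional divisor, and the latter restricts to $C_\kappa\sim H$.
\end{proof}

For a coherent sheaf $E$ on $T$, we write its Mukai vector as $v(E)=(n,c,t)\in\Z^3$, where
\[
n=\rank E,\qquad c_1(E)=cH,\qquad t=\chi(E)-n.
\]
It is additive in exact sequences. Set
\[
q(n,c,t):=nt-(g-1)c^2.
\]
The Riemann--Roch theorem and Serre duality give
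\begin{gather}
\chi(E,E')=nt'+n't-2(g-1)cc'\quad\text{if }v(E')=(n',c',t'),\label{e RR}\\
2q(v(E))=\chi(E,E)=2\dim\End E-\dim\Ext^1(E,E).\label{e self}
\end{gather}
In particular, $q(v(E))$ does not change when $E$ is twisted by a line bundle.

For a globally generated line bundle $A$ on $C$, let $F_A$ denote the stable bundle on $T$ attached to $A_\kappa$ by \eqref{e transform}. We have $\chi(F_A)=2h^0(A)-\chi(A)=h^0(A)+h^1(A)$, and hence
\begin{equation}\label{e vFA}
v(F_A)=(h^0(A),-1,h^1(A)).
\end{equation}

\subsection{Mukai's inequality over $\kappa$}

\begin{lem}\label{l divisible}
Let $E$ be a stable sheaf on $T$ with $v(E)=(n,c,t)$, and set $e:=\dim_\kappa\End E$. Then $e$ divides $n$ and $t$. If $q(v(E))>0$, then $q(v(E))$ divides $e$.
\end{lem}

\begin{proof}
The division algebra $\End E$ acts on each $H^i(E)$, on $\Ext^1(E,E)$, and on the fibre of the vector bundle $E^{\vee\vee}$ at a $\kappa$-point. The dimensions of these spaces are therefore multiples of $e$. Thus $e$ divides $n$ and $\chi(E)=n+t$. By \eqref{e self}, $2q(v(E))$ is a multiple of $e$ and is at most $2e$. If it is positive, it equals $e$ or $2e$.
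\end{proof}

\begin{prop}\label{p Mukai ineq}
Assume $g\geq8$. Let $E$ be a stable sheaf on $T$, and write $v(E)=\ell w$ with $\ell\in\Z_{>0}$ and $w\in\Z^3$ primitive. Then $q(w)\leq1$.
\end{prop}

\begin{proof}
Write $w=(n,c,t)$ and suppose that $m:=q(w)\geq2$. By Lemma \ref{l divisible}, $\ell^2m$ divides $\ell n$ and $\ell t$. Hence $m$ divides $n$ and $t$, and so it is prime to $c$. From
\[
(g-1)c^2=nt-m\equiv-m\pmod{m^2}
\]
we get $g-1=mm'$ for an integer $m'$ with $m'c^2\equiv-1\pmod m$. In particular, $m$ and $m'$ are coprime. By (F1), $g-1\in\{7,8,9,11\}$ is a prime power, so $m'=1$ and $m=g-1$. But $-1$ is not a square modulo $7$, $8$, $9$ or $11$.
\end{proof}

\begin{cor}\label{c BN}
If $g\geq8$, then $h^0(A)\,h^1(A)\leq g$ for every line bundle $A$ on $C$.
\end{cor}

\begin{proof}
We may assume $h^0(A)>0$. Removing a base point preserves $h^0$ and raises $h^1$ by one, so we may assume that $A$ is globally generated. The vector \eqref{e vFA} is primitive, and Proposition \ref{p Mukai ineq} gives $h^0(A)h^1(A)-(g-1)\leq1$.
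\end{proof}

\section{A vanishing theorem on K3 surfaces}

In this section we assume $g\geq8$.

\subsection{Extensions of spherical bundles}

\begin{thm}\label{t vanishing}
Let $E_1$ and $E_2$ be stable vector bundles on $T$ whose Mukai vectors $v_i=(n_i,c_i,t_i)$ satisfy $q(v_1)=q(v_2)=1$. Assume that $d:=|n_2c_1-n_1c_2|$ is nonzero and that one of the following holds.
\begin{enumerate}
\item[(i)] $n_1n_2<g$.
\item[(ii)] $n_1n_2=g$ and $d\neq n_1+n_2$.
\end{enumerate}
Then $\Ext^1(E_1,E_2)=0$.
\end{thm}

\begin{proof}
By Serre duality, the statement is symmetric in $E_1$ and $E_2$. So we may assume that $\mu(E_1)>\mu(E_2)$, that is, $d=n_2c_1-n_1c_2$. For $w=(n,c,t)\in\Z^3$, Cramer's rule gives
\begin{equation}\label{e coordinates}
dw=av_1+bv_2+(0,0,z),\qquad a=n_2c-nc_2,\qquad b=nc_1-n_1c,
\end{equation}
where $z=z(w)$ is a linear function of $w$ with $z(v_1)=z(v_2)=0$.

\begin{step}\label{s estimate}
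Let $E$ be a stable sheaf with $\mu(E_2)\leq\mu(E)\leq\mu(E_1)$. Then $z(v(E))\leq0$. If $\mu(E_2)<\mu(E)<\mu(E_1)$, then $z(v(E))<0$.
\end{step}

\begin{proof}[Proof of Step \ref{s estimate}]
Let $w=(n,c,t)$ be the primitive vector of which $v(E)$ is a positive multiple. The integers $a$ and $b$ in \eqref{e coordinates} are non-negative, and both are positive exactly when $\mu(E_2)<\mu(E)<\mu(E_1)$. We have $dn=an_1+bn_2>0$, and Proposition \ref{p Mukai ineq} gives
\[
d^2\geq q(dw)=q(av_1+bv_2)+dnz.
\]
It therefore suffices to prove that $q(av_1+bv_2)\geq d^2$, with strict inequality if $ab>0$.

Suppose that $b=0$, so that $nc_1=n_1c$. Since $q(v_1)=1$, the integers $n_1$ and $c_1$ are coprime, and hence $n_1$ divides $n$. Then $a=dn/n_1\geq d$ and $q(av_1)=a^2\geq d^2$. The case $a=0$ is symmetric.

Suppose that $ab>0$. Substituting $t_i=(1+(g-1)c_i^2)/n_i$ into \eqref{e RR}, we find
\[
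n_1n_2\,\chi(E_1,E_2)=(g-1)d^2+n_1^2+n_2^2.
\]
As $q(av_1+bv_2)=a^2+b^2+ab\,\chi(E_1,E_2)$, it follows that
\[
n_1n_2\,q(av_1+bv_2)=(g-1)ab\,d^2+(an_1+bn_2)(an_2+bn_1).
\]
We must show that the right-hand side exceeds $n_1n_2d^2$. If $ab\geq2$, this holds because $2(g-1)>g\geq n_1n_2$. If $a=b=1$, then $n_1+n_2=dn$, and the right-hand side equals $(g-1+n^2)d^2$. This exceeds $n_1n_2d^2$ in case (i). It also does so in case (ii), where $n\neq1$.
\end{proof}

\begin{step}\label{s split}
Every extension $0\to E_2\to G\to E_1\to0$ splits.
\end{step}

\begin{proof}[Proof of Step \ref{s split}]
Filter $G$ with stable quotients $G_1,\dots,G_m$ of non-increasing slopes. The subsheaf $G_1\subset G$ has a nonzero map to $E_1$ or $E_2$, and the quotient $G_m$ receives a nonzero map from $E_2$ or $E_1$. Hence
\[
\mu(E_1)\geq\mu(G_1)\geq\dots\geq\mu(G_m)\geq\mu(E_2).
\]
We have $\sum_iz(v(G_i))=z(v_1+v_2)=0$. By Step \ref{s estimate}, each $G_i$ must then have slope $\mu(E_1)$ or $\mu(E_2)$.

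Since $\mu(G_1)\geq\mu(G)>\mu(E_2)$, we get $\mu(G_1)=\mu(E_1)$ and $\Hom(G_1,E_2)=0$. Thus the composition $G_1\to G\to E_1$ is nonzero. The sheaf $G_1$ is saturated in a vector bundle on a smooth surface, so it is a vector bundle. The composition is therefore an isomorphism, and the extension splits.
\end{proof}

Step \ref{s split} is the assertion of the theorem.
\end{proof}

\subsection{The morphism to the Grassmannian}

\begin{prop}\label{p K3}
Let $g=rs$ with $r,s\geq2$. Then there is a vector bundle $U$ on $T$ such that $U^\vee$ is globally generated and the dual of its evaluation sequence,
\begin{equation}\label{e taut}
0\to U\to V\otimes\MO_T\to Q\to0,\qquad V:=H^0(U^\vee)^\vee,
\end{equation}
has the following properties.
\begin{enumerate}
\item $H^0(U)=H^1(U)=0$ and $h^2(U)=\dim V=r+s$.
\item $U$ and $Q$ are stable vector bundles with $v(U)=(r,-1,s)$ and $v(Q)=(s,1,r)$.
\item $H^1(U(j))=H^1(Q(j))=0$ for all $j\in\Z$.
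\item $\Hom(U,Q(-j))=\Ext^1(U,Q(-j))=0$ for all $j\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
By (F3) and Corollary \ref{c BN}, $C$ has a line bundle $A$ with $h^0(A)=r$ and $h^1(A)=s$. Both $A$ and $\omega_C\otimes A^{-1}=A^{-1}(1)$ are globally generated, since removing a base point would contradict Corollary \ref{c BN}. Set $U:=F_A$. By Subsection \ref{ss transform}, \eqref{e vFA} and Serre duality, $U^\vee$ is globally generated, $U$ is stable with $v(U)=(r,-1,s)$, and (1) holds.

The bundle $Q^\vee$ is the kernel of $H^0(U^\vee)\otimes\MO_T\to U^\vee$. It has no nonzero sections, and $c_1(Q^\vee)=-H$. So $Q^\vee$, and hence $Q$, is stable by Lemma \ref{l stable}. As $v(\MO_T)=(1,0,1)$, we get $v(Q)=(s,1,r)$. This proves (2).

The Mukai vectors of $U$, $Q$, $\MO_T$ and all their twists satisfy $q=1$. The ranks of $U$ and $Q$ are less than $g$, and their slopes are not integers. Thus (3) follows from Theorem \ref{t vanishing}(i) with $E_1=\MO_T(-j)$.

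For (4), note that $\{r,s\}$ is one of $\{2,4\}$, $\{3,3\}$, $\{2,5\}$, $\{2,6\}$, $\{3,4\}$. In each case $r+s<g<2(r+s)$. For $j\geq1$, the number
\[
d=rs\bigl(\mu(U)-\mu(Q(-j))\bigr)=jg-(r+s)
\]
is therefore positive and different from $r+s$. So $\Hom(U,Q(-j))=0$ by stability, and $\Ext^1(U,Q(-j))=0$ by Theorem \ref{t vanishing}(ii).
\end{proof}

\section{Mukai bundles on Fano threefolds}

Let $X$ be a prime Fano threefold of genus $g=rs\geq8$ with $r,s\geq2$. By (F1), Notation \ref{n setting} applies. We fix $U$, $V$ and $Q$ as in Proposition \ref{p K3}.

\subsection{Existence of Mukai bundles}

\begin{prop}\label{p extension}
The sequence \eqref{e taut} is the restriction to $T$ of an exact sequence of vector bundles
\begin{equation}\label{e extended}
0\to\cU\to V\otimes\MO_{X_\kappa}\to\cQ\to0
\end{equation}
on $X_\kappa$ such that $H^i(X_\kappa,\cU)=0$ for all $i$.
\end{prop}

\begin{proof}
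Set $R:=\bigoplus_{j\geq0}H^0(X_\kappa,\MO(j))$. Let $f\in R_1$ be an equation of $T$, and let $T_m\subset X_\kappa$ be the subscheme defined by $f^m$. For a sheaf $E$, write $\Gamma_*(E):=\bigoplus_{j\in\Z}H^0(E(j))$.

\setcounter{step}{0}

\begin{step}\label{s formal}
There are locally free quotients $V\otimes\MO_{T_m}\to Q_m$ for $m\geq1$ such that $Q_1=Q$ and $Q_{m+1}|_{T_m}=Q_m$ as quotients.
\end{step}

\begin{proof}[Proof of Step \ref{s formal}]
The sequence \eqref{e taut} defines a morphism $h_1:T\to\Gr(r,V)$, which pulls the tangent bundle back to $U^\vee\otimes Q$. Suppose that $h_1$ has been extended to $h_m:T_m\to\Gr(r,V)$. The ideal of $T_m$ in $T_{m+1}$ has square zero and is isomorphic to $\MO_T(-m)$. Since the Grassmannian is smooth, $h_m$ extends to $T_{m+1}$ locally, and the local extensions form a torsor under $U^\vee\otimes Q(-m)$ \cite[Expos\'e III, \S5]{SGA1}. This torsor is trivial, because $H^1(T,U^\vee\otimes Q(-m))=0$ by Proposition \ref{p K3}(4). Hence $h_m$ extends to $T_{m+1}$. Let $Q_m$ be the pullback of the universal quotient bundle by $h_m$.
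\end{proof}

\begin{step}\label{s module}
There is a graded $R$-module $M$, generated by $M_0=V$, with an exact sequence
\begin{equation}\label{e module}
0\to M(-1)\xrightarrow{\,f\,}M\to\Gamma_*(Q)\to0.
\end{equation}
\end{step}

\begin{proof}[Proof of Step \ref{s module}]
By (F2) and the vanishing of all $H^1(U(j))$, the natural map $V\otimes R\to\Gamma_*(Q)$ is surjective. In particular, $H^0(Q(j))=0$ for $j<0$. As $H^0(U)=0$, we also have $H^0(Q)=V$.

Since $Q_{l+m}$ is locally free on $T_{l+m}$, there are exact sequences
\begin{equation}\label{e thick}
0\to Q_l(-m)\xrightarrow{f^m}Q_{l+m}\to Q_m\to0\qquad(l,m\geq1).
\end{equation}
Proposition \ref{p K3}(3) and induction give $H^1(Q_l(j))=0$ for all $l$ and $j$. So \eqref{e thick} stays exact after applying $\Gamma_*$.

Taking $l=1$, we see that $H^0(Q_{m+1}(j))\to H^0(Q_m(j))$ is bijective once $m>j$. Let $M_j:=\varprojlim_m H^0(Q_m(j))$ be the stable value. Then $M:=\bigoplus_jM_j$ is a graded $R$-module with $M_0=V$ and $M_j=0$ for $j<0$. Taking $m=1$ and $l$ large in \eqref{e thick} gives \eqref{e module} in each degree. Finally, $V$ generates $M/fM=\Gamma_*(Q)$, so it generates $M$ by induction on the degree.
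\end{proof}

Let $\cQ$ be the coherent sheaf on $X_\kappa=\operatorname{Proj}R$ associated with $M$. By Step \ref{s module}, it is a quotient of $V\otimes\MO_{X_\kappa}$ which restricts to the quotient $Q$ on $T$. Define $\cU$ by \eqref{e extended}.

Recall the comparison of local and sheaf cohomology: for $\delta\geq2$, a finitely generated graded $R$-module $N$ has depth at least $\delta$ if and only if $N=\Gamma_*(\widetilde N)$ and $H^i(\widetilde N(j))=0$ for all $j$ and $0<i<\delta-1$. By Proposition \ref{p K3}(3), $\Gamma_*(Q)$ has depth at least $3$. By \eqref{e module}, $M$ has depth at least $4=\dim R$, so it is maximal Cohen--Macaulay. The stalks of $\cQ$ are then maximal Cohen--Macaulay modules over regular local rings, hence free. Thus $\cQ$ and $\cU$ are vector bundles.

The same comparison, applied to $M$, gives $H^0(\cQ)=M_0=V$ and $H^1(\cQ)=H^2(\cQ)=0$. Since $H^i(\MO_{X_\kappa})=0$ for $i>0$, the sequence \eqref{e extended} shows that $H^i(\cU)=0$ for all $i$.
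\end{proof}

\begin{thm}\label{t exist}
$X$ carries a Mukai bundle of type $(r,s)$.
\end{thm}

\begin{proof}
We first check conditions (1)--(4) of Theorem \ref{intro main} for the bundle $\cU$ on $X_\kappa$. Condition (1) follows from $\cU|_T=U$ and $\Pic X_\kappa=\Z H$. Condition (2) is part of Proposition \ref{p extension}, and (3) follows by dualising \eqref{e extended}. By (2) and Serre duality, all cohomology of $\cU^\vee(-1)$ vanishes. Hence
\[
H^i(X_\kappa,\cU^\vee)\simeq H^i(T,U^\vee)\simeq H^{2-i}(T,U)^\vee,
\]
and (4) follows from Proposition \ref{p K3}(1).

Now spread \eqref{e extended} out to an exact sequence of vector bundles on $X\times B$, for a dense open subset $B\subset\P^1_k$. Let $\cU_b$ be the resulting bundle on $X$ at $b\in B(k)$. It is a subbundle of a trivial bundle, so $\cU_b^\vee$ is globally generated. For general $b$, we have $\det\cU_b\simeq\MO_X(-1)$, and by semicontinuity $h^i(\cU_b)=h^i(\cU)$ and $h^i(\cU_b^\vee)=h^i(\cU^\vee)$ for all $i$. Such a $\cU_b$ is a Mukai bundle of type $(r,s)$.
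\end{proof}

\subsection{Slope stability and uniqueness}

\begin{thm}\label{t unique}
Mukai bundles of type $(r,s)$ on $X$ are stable, and any two of them are isomorphic.
\end{thm}

\begin{proof}
Stability follows from Lemma \ref{l stable}. Let $\cW$ be the base change to $X_\kappa$ of a Mukai bundle of type $(r,s)$, and set $W:=\cW|_T$. We show that $\cW\simeq\cU$.

As in the previous proof, restriction gives $H^i(\cW^\vee)\simeq H^i(W^\vee)$ for all $i$. By Serre duality on $T$, we get $H^0(W)=0$ and $\chi(W)=r+s$. So $W$ is stable by Lemma \ref{l stable}, and $v(W)=v(U)$. Then $\chi(W,U)=2$ by \eqref{e RR}, so one of $\Hom(W,U)$ and $\Hom(U,W)$ is nonzero. Hence $W\simeq U$.

This isomorphism identifies $H^0(\cW^\vee)^\vee$ with $V$. The dual of the evaluation map of $\cW^\vee$ then makes $\cW$ a subbundle of $V\otimes\MO_{X_\kappa}$ which agrees with $\cU$ along $T$. The composition $\psi:\cW\to V\otimes\MO_{X_\kappa}\to\cQ$ thus vanishes on $T$. If $\psi\neq0$, dividing it by the highest possible power $f^j$ of the equation of $T$ gives a nonzero map $U\to Q(-j)$ with $j\geq1$. This contradicts Proposition \ref{p K3}(4). So $\cW\subset\cU$, and equality holds because both are subbundles of rank $r$.

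For two Mukai bundles $\cU_1$ and $\cU_2$ of type $(r,s)$, we conclude that $\Hom(\cU_1,\cU_2)\otimes_k\kappa\neq0$. Hence there is a nonzero map $\cU_1\to\cU_2$, and it is an isomorphism by stability.
\end{proof}

The proof of Theorem \ref{intro main} is now complete.

\section{Brill--Noether generality in the remaining cases}\label{s low}

\begin{proof}[Proof of Theorem \ref{intro BN}]
We first deduce (1) from (2). Take $S_1=S$ and $S_2$ general. We may assume that $D$ and $H|_S-D$ are both linearly equivalent to nonzero effective divisors. Then $H^0(D-H|_S)=H^0(-D)=0$, so the sections of both divisors restrict injectively to $C$. This gives $h^0(D)\,h^0(H|_S-D)\leq h^0(D|_C)\,h^1(D|_C)\leq g$.

For (2), we may assume $g\leq7$ by Corollary \ref{c BN}. Call a line bundle $A$ on $C$ {\em bad} if $h^0(A)h^1(A)>g$. Suppose that a bad line bundle exists.

\setcounter{step}{0}

\begin{step}\label{s seven}
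We have $g=7$, and there is a line bundle $A$ with $(h^0(A),h^1(A))=(2,4)$ such that $A$ and $\omega_C\otimes A^{-1}$ are globally generated.
\end{step}

\begin{proof}[Proof of Step \ref{s seven}]
Removing base points, we obtain a globally generated bad bundle $A$. For any such $A$, set $(n,t):=(h^0(A),h^1(A))$. By Lemma \ref{l divisible} and \eqref{e vFA}, the integer $m:=nt-g+1\geq2$ divides $n$ and $t$. As $m^2-m+1\leq g\leq7$, the only possibilities are
\[
(g;n,t)=(3;2,2),\quad(7;2,4),\quad(7;4,2),\quad(7;3,3).
\]
In the first case $C$ is hyperelliptic, which is impossible because $\omega_C$ is very ample. So $g=7$.

In the last case, $A$ has degree $6$. It is not very ample, as a smooth plane sextic has genus $10$. Hence $h^0(A(-P-P'))\geq2$ for some points $P,P'\in C$. Thus in each case one of $A$, $\omega_C\otimes A^{-1}$, $A(-P-P')$ has $h^0\geq2$ and $h^1\geq4$. After removing its base points, it has $(h^0,h^1)=(2,4)$ by the list. Its Serre dual has no base points either, since removing them would give a bad bundle outside the list.
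\end{proof}

\begin{step}\label{s net}
The surface $S:=T_{\overline\kappa}$ has a globally generated line bundle $L$ with $h^0(L)=h^0(L^{-1}(1))=3$.
\end{step}

\begin{proof}[Proof of Step \ref{s net}]
For $A$ as in Step \ref{s seven}, the bundle $E:=F_A^\vee$ is globally generated of rank $2$, with $h^0(E)=6$ and $E^\vee(1)\simeq E$. Since $q(v(F_A))=2$, Lemma \ref{l divisible} shows that $\kappa':=\End E$ is a quadratic field extension of $\kappa$. The action of $\kappa'$ gives $E=\pi_*L$ for a sheaf $L$ on $T_{\kappa'}$, where $\pi:T_{\kappa'}\to T$ is the projection.

The sheaf $L$ is maximal Cohen--Macaulay of rank one on a smooth surface, so it is a line bundle. It is globally generated, being a quotient of $\pi^*E$. Counting dimensions over $\kappa'$, we have $h^0(L)=3$ and
\[
h^0(L^{-1}(1))=h^2(L(-1))=\tfrac12\dim_\kappa H^2(E(-1))=\tfrac12\dim_\kappa H^0(E^\vee(1))=3.
\]
It remains to extend scalars from $\kappa'$ to $\overline\kappa$.
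\end{proof}

Let $N:=F_L$ be the elementary transform on the threefold $X_{\overline\kappa}$. It is stable over an algebraically closed field, so $\dim\End N=1$. Set $L':=L^{-1}(1)$. Tensoring \eqref{e dual} with $N$ and using $H^0(N)=H^1(N)=0$, we get $\End N\simeq H^0(N|_S\otimes L')$. Restricting \eqref{e transform} to $S$ and tensoring with $L'$ gives an exact sequence
\[
0\to\MO_S\to N|_S\otimes L'\to H^0(L)\otimes L'\to\MO_S(1)\to0.
\]
Since $H^1(\MO_S)=0$ and $h^0(\MO_S(1))=g+1=8$, we obtain $\dim\End N\geq1+3\cdot3-8=2$. This contradiction proves (2).
\end{proof}

\begin{thebibliography}{FanoII}

\bibitem[ADS93]{ADS93}
M.~Auslander, S.~Ding, and \O.~Solberg,
\emph{Liftings and weak liftings of modules},
J. Algebra \textbf{156} (1993), 273--317.

\bibitem[BKM24]{BKM24}
A.~Bayer, A.~Kuznetsov, and E.~Macr\`i,
\emph{Mukai bundles on Fano threefolds}, arXiv:2402.07154.

\bibitem[BKM25]{BKM25}
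A.~Bayer, A.~Kuznetsov, and E.~Macr\`i,
\emph{Mukai models of Fano varieties}, arXiv:2501.16157.

\bibitem[Fey20]{Fey20}
S.~Feyzbakhsh,
\emph{Mukai's program (reconstructing a K3 surface from a curve) via wall-crossing},
J. Reine Angew. Math. \textbf{765} (2020), 101--137.

\bibitem[Fuj81]{Fuj81}
T.~Fujita,
\emph{Vector bundles on ample divisors},
J. Math. Soc. Japan \textbf{33} (1981), 405--414.

\bibitem[SGA1]{SGA1}
A.~Grothendieck,
\emph{Rev\^etements \'etales et groupe fondamental},
Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[HL10]{HL10}
D.~Huybrechts and M.~Lehn,
\emph{The geometry of moduli spaces of sheaves},
2nd ed., Cambridge University Press, 2010.

\bibitem[IP99]{IP99}
V.~A.~Iskovskikh and Yu.~G.~Prokhorov,
\emph{Fano varieties},
Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem[KT26a]{KT26a}
A.~Kanemitsu and H.~Tanaka,
\emph{Prime Fano threefolds of genus 8 in positive characteristic}, arXiv:2604.08817.

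\bibitem[KT26b]{KT26b}
A.~Kanemitsu and H.~Tanaka,
\emph{Prime Fano threefolds in positive characteristic}, arXiv:2608.21263.

\bibitem[KL72]{KL72}
S.~L.~Kleiman and D.~Laksov,
\emph{On the existence of special divisors},
Amer. J. Math. \textbf{94} (1972), 431--436.

\bibitem[Laz86]{Laz86}
R.~Lazarsfeld,
\emph{Brill--Noether--Petri without degenerations},
J. Differential Geom. \textbf{23} (1986), 299--307.

\bibitem[Muk87]{Muk87}
S.~Mukai,
\emph{On the moduli space of bundles on K3 surfaces I},
Vector bundles on algebraic varieties (Bombay, 1984), Oxford University Press, 1987, 341--413.

\bibitem[Muk89]{Muk89}
S.~Mukai,
\emph{Biregular classification of Fano 3-folds and Fano manifolds of coindex 3},
Proc. Nat. Acad. Sci. U.S.A. \textbf{86} (1989), 3000--3002.

\bibitem[FanoI]{FanoI}
H.~Tanaka,
\emph{Fano threefolds in positive characteristic I}, arXiv:2308.08121.

\bibitem[FanoII]{FanoII}
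H.~Tanaka,
\emph{Fano threefolds in positive characteristic II}, arXiv:2308.08122.

\bibitem[Tan26]{Tan26}
H.~Tanaka,
\emph{Mukai bundles and Brill-Noether generality for prime Fano threefolds in positive characteristic}, arXiv:2608.21260.

\end{thebibliography}

\end{document}
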